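\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ain}{A_\mathrm{in}}
\newcommand{\Aout}{A_\mathrm{out}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Wr}{\operatorname{Wr}}

\begin{document}
\title{Exact recovery of Schwarzschild quasinormal modes from the real axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately the quasinormal modes of a Schwarzschild black
hole can be recovered from the real-frequency phase shift when a bump in
the potential has destabilized the spectrum. For a compactly supported
bump that is narrower than its distance from the black hole and creates
no bound state, we prove that the recovery is exact. An explicit
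summation formula and a quadratic equation return the unperturbed
graybody factor and every oscillating overtone. The bump may have any
shape and strength, and the long-range tail of the black-hole potential
is kept in full. We also construct an estimator for a phase shift known
with error $\nu$. For a weak bump it recovers a simple mode $\omega_n$
with error $O(\nu^\gamma)$ for any $\gamma<1-2|\arg\omega_n|/\pi$, plus a
term that decreases exponentially with the distance of the bump. This
estimate covers the P\"oschl-Teller bump as well. We prove that no method
achieves a larger exponent on the class of barriers considered.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The ringdown of a black hole is described by its quasinormal modes, whose
complex frequencies are fixed by the mass and the spin in general
relativity (see Ref.~\cite{review} for a review). Measuring several of
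them tests the geometry of the remnant. It is therefore important to know
which of these frequencies remain accessible when the black hole is not
isolated.

The spectrum itself is fragile \cite{Nollert,Leung,Jaramillo}. A weak
bump at a distance $b$ displaces a mode $\omega_n$ by an amount that
grows as $e^{2b|\im\omega_n|}$, until even the fundamental mode is lost
\cite{Cheung}. The early ringdown, on the other hand, changes little
\cite{Barausse,Berti}, and the destabilized modes add up to reproduce it
\cite{Chords}.

Kyutoku, Motohashi, and Tanaka \cite{KMT} proposed to look for the
unperturbed modes in the phase shift of the transmission amplitude at
real frequencies. For the $l=2$ Regge-Wheeler potential, they found that
the peak of its derivative gives the oscillation frequency of the
fundamental mode to $0.6\%$ and the decay width to $20\%$. They observed
that a small bump only modulates this peak. No overtone was resolved for
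this potential, and the extraction of several modes was left open.

Later work has strengthened this picture. The graybody factor was found
to be stable at ringdown frequencies \cite{Rosato,Oshita}. Direct and
echo signals were separated with transfer matrices
\cite{Ianniccari,Yang}. For two P\"oschl-Teller barriers with negligible
overlap, May \textit{et al.}\ \cite{May} showed that all overtones keep
their frequencies until the first echo. The derivative of the phase has
been split numerically into a few pole terms and a remainder
\cite{Ogawa}, and the fundamental mode has been extracted from the
reflection amplitude by rational approximation \cite{Katznelson}. To our
knowledge, no method has been shown to return the unperturbed frequencies
exactly from perturbed data, or with an optimal error bound. One obstacle
is the $r^{-2}$ tail of the potential. It reflects waves at every radius,
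so that the echo has no sharp arrival time.

In this study, we obtain both an exact inversion and an optimal error
exponent. In Sec.~\ref{sec:exact}, we split the transmission data into a
direct part and an echo part without neglecting the tail, and we compute
each part from the real axis (Theorem~\ref{th:exact}). Rectangular
barriers in Sec.~\ref{sec:box} show that our condition on the width of
the bump is sharp. In Sec.~\ref{sec:rw}, we conclude that the perturbed
phase shift determines the Schwarzschild graybody factor and all
oscillating modes (Theorem~\ref{th:schw}). In Sec.~\ref{sec:noise}, we
bound the error for imperfect data and show that the exponent is optimal
(Theorems~\ref{th:upper} and \ref{th:lower}). Section~\ref{sec:summary}
summarizes the results and their limits, and App.~\ref{app:PT} treats the
P\"oschl-Teller bump.

Several of our tools are classical. The two-term form of the amplitude
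appears for nonoverlapping potentials in
Refs.~\cite{Leung,KMT,Ianniccari}. Our continuation formulas are of
Carleman type \cite{Aizenberg}, and one uses the weight of Mittag-Leffler
summation \cite{Hardy}. Error exponents given by harmonic measure are
familiar in analytic continuation \cite{Trefethen}. The quadratic
equation below is analogous to the envelope method of thin-film optics
\cite{Swanepoel}.

We use units with $G=c=M=1$, where $M$ is the mass of the black hole, and
the time dependence $e^{-\ii\omega t}$. We write
$\Wr(f,g)=fg'-f'g$ and $Y=\max(0,-\im\omega)$.

\section{Exact separation of direct and echo parts}\label{sec:exact}

\subsection{Setup}

We consider the master equation
\begin{equation}
 \phi''+[\omega^2-V(x)-U(x)]\phi=0 ,\label{eq:master}
\end{equation}
where $x$ is the tortoise coordinate, $V$ is the background, and $U$ is
the bump. The ``in'' solution behaves as
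\begin{equation}
 \phi_\mathrm{in}\sim
 \begin{cases}
  e^{-\ii\omega x} & (x\to-\infty),\\
  \Ain e^{-\ii\omega x}+\Aout e^{\ii\omega x} & (x\to+\infty).
 \end{cases}
\end{equation}
Following Ref.~\cite{KMT}, we define the phase shift by
$\Ain=|\Ain|e^{-\ii\delta}$, taking the continuous branch on $\omega>0$
with $\delta(\infty)=0$. A superscript $0$ refers to $U=0$. The
unperturbed graybody factor is $1/|\Ain^0|^2$. The unperturbed
oscillating modes are the zeros $\omega_n$ of $\Ain^0$ with
$\re\omega_n>0$, together with their mirror images $-\bar\omega_n$.

We call a real potential $V$ \textit{admissible} if, for some positive
constants $a$, $\kappa$, and $C_0$, it has the following properties.
\begin{itemize}
 \item[(V1)] For $x\le-a$, $V=\sum_{k\ge1}v_ke^{k\kappa(x+a)}$ with
 $\sum_k|v_k|\le C_0$.
 \item[(V2)] $\int_{-a}^0|V|\,\dd x\le C_0$.
 \item[(V3)] $V$ extends holomorphically from $x>0$ to $\re x>0$, where
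 $|V|\le C_0(1+|x|)^{-2}$.
\end{itemize}
We show in Sec.~\ref{sec:rw} that the Regge-Wheeler and Zerilli
potentials are admissible with arbitrarily small $a$. Except in
App.~\ref{app:PT}, $U$ is a real integrable function supported in
$[b,b+d]$ with $b>0$. We assume that neither $V$ nor $V+U$ has a bound
state, as is the case when both are nonnegative.

We fix an arbitrary frequency $\omega_c>0$. Constants denoted by $C$ may
depend on $a$, $\kappa$, $C_0$, $\omega_c$, and an upper bound for
$\|U\|_1$. Unless stated otherwise, they do not depend on $b$.

We need one standard result. For a real integrable potential, $\Ain$ is
the perturbation determinant of the Schr\"odinger operator, and
$-\delta/\pi$ is Krein's spectral shift function at energy $\omega^2$
\cite{Simon,Yafaev}. Without bound states, $\Ain$ has no zeros for
$\im\omega>0$, and
\begin{equation}
 \ln\Ain(\omega)=-\frac2\pi\int_0^\infty
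 \frac{\omega'\delta(\omega')}{\omega'^2-\omega^2}\,\dd\omega'
 \qquad(\im\omega>0).\label{eq:disp}
\end{equation}
Moreover, $\delta=O(1/\omega)$ at infinity, and Krein's trace-norm
inequality bounds $\int_0^{\omega_c}\omega|\delta|\,\dd\omega$ in terms of
$\omega_c$ and $\|V+U\|_1$ alone. The boundary value of
Eq.~\eqref{eq:disp} gives $\Ain$ on the real axis from $\delta$.

\subsection{Direct and echo parts}

We first show that the amplitude splits exactly in the right half of the
frequency plane, although $V$ and $U$ overlap.

\begin{proposition}\label{pr:split}
For $\re\omega>0$,
\begin{equation}
 \Ain=F+G,\qquad F=\Ain^0B,\qquad G=\Aout^0D,\label{eq:split}
\end{equation}
where all four factors are holomorphic. For $\re\omega\ge\omega_c$,
\begin{equation}
 |\Ain^0|+|\Aout^0|\le Ce^{2aY},\qquad
 |B-1|\le C\|U\|_1e^{2dY},\qquad
 |D|\le C|e^{2\ii\omega b}|e^{2dY}.\label{eq:bounds}
\end{equation}
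For real $\omega>0$, $|B|^2=1+|D|^2$.
\end{proposition}

\begin{proof}
We begin at the horizon. For $x\le-a$, we substitute
$\phi_\mathrm{in}=e^{-\ii\omega x}\sum_{k\ge0}c_ke^{k\kappa(x+a)}$ with
$c_0=1$ and obtain
\begin{equation}
 k\kappa(k\kappa-2\ii\omega)c_k=\sum_{j=1}^kv_jc_{k-j}.
\end{equation}
Because $|k\kappa-2\ii\omega|\ge2\omega_c$, the $|c_k|$ are bounded by
the Taylor coefficients of
$\exp[(2\kappa\omega_c)^{-1}\sum_j|v_j|y^j/j]$. Thus $\sum|c_k|$ and
$\sum k|c_k|$ are bounded, and
$|\phi_\mathrm{in}|+|\phi_\mathrm{in}'/\omega|\le Ce^{-a\im\omega}$ at
$x=-a$. By Gronwall's inequality, crossing $[-a,0]$ multiplies this bound
by at most $Ce^{a|\im\omega|}$. Hence
\begin{equation}
 |\phi_\mathrm{in}(0)|+|\phi_\mathrm{in}'(0)/\omega|\le Ce^{2aY}.
 \label{eq:core}
\end{equation}

Next, for $\re x>0$, we define two solutions
$u_\pm=e^{\pm\ii\omega x}m_\pm$ of the background equation by integrating
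along \textit{vertical} lines,
\begin{equation}
 m_\pm(x)=1\pm\int_x^{x\pm\ii\infty}
 \frac{e^{\pm2\ii\omega(y-x)}-1}{2\ii\omega}\,V(y)m_\pm(y)\,\dd y .
 \label{eq:volterra}
\end{equation}
On these paths $|e^{\pm2\ii\omega(y-x)}|\le1$ for either sign of
$\im\omega$, and $\int|V||\dd y|\le C/(1+\re x)$. Iteration therefore
converges to functions that are holomorphic in $x$ and $\omega$, with
\begin{equation}
 |m_\pm-1|+|m_\pm'|\le C/(1+\re x).\label{eq:m}
\end{equation}
The solutions and their derivatives extend continuously to $x=0$ because
$V$ is bounded. For real $\omega$ they are the usual outgoing and ingoing
solutions, and $\Wr(u_-,u_+)=2\ii\omega$. On $0\le x\le b$ we have
$\phi_\mathrm{in}=\Ain^0u_-+\Aout^0u_+$. Taking Wronskians at $x=0$ and
using Eq.~\eqref{eq:core} gives the first bound in
Eq.~\eqref{eq:bounds}.

Finally, we cross the bump. We write $\phi=\alpha u_-+\beta u_+$ and
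$\phi'=\alpha u_-'+\beta u_+'$, and set $\chi=e^{2\ii\omega x}\beta$.
Equation~\eqref{eq:master} becomes
\begin{equation}
 \alpha'=-\frac{Um_+}{2\ii\omega}(m_-\alpha+m_+\chi),\qquad
 \chi'=2\ii\omega\chi+\frac{Um_-}{2\ii\omega}(m_-\alpha+m_+\chi).
 \label{eq:system}
\end{equation}
Along a path $x(\rho)$ of unit speed, $N=|\alpha|+|\chi|$ satisfies
\begin{equation}
 \frac{\dd N}{\dd\rho}\le
 \left[2\max\{0,-\im(\omega\dot x)\}+C|U|\right]N .\label{eq:growth}
\end{equation}
Let $B$ and $D$ be the values of $\alpha(b+d)$ for the initial data
$(\alpha,\beta)=(1,0)$ and $(0,1)$ at $x=b$, respectively. Linearity
gives Eq.~\eqref{eq:split}. Equation~\eqref{eq:growth} on the real axis,
together with the equation for $\alpha'$, gives the remaining bounds. For
real $\omega$, we have $u_-=\bar u_+$, so the solution starting from
$(1,0)$ ends at $(B,\bar D)$. Conservation of the flux
$|\alpha|^2-|\beta|^2$ gives $|B|^2=1+|D|^2$.
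\end{proof}

The direct part $F$ vanishes exactly at every unperturbed mode. The echo
part $G$ is exponentially large in the lower half plane, where it causes
the spectral instability, and exponentially small in the upper half
plane.

\subsection{How can the echo be removed?}

Suppose that the gap exceeds the combined width of the core and the bump,
\begin{equation}
 a+d<b .\label{eq:gap}
\end{equation}
We can then choose $\tau$ and $\mu>0$ such that
\begin{equation}
 2(a+d)+\frac{\pi\mu}{2}<\tau<2b-\frac{\pi\mu}{2}.\label{eq:tau}
\end{equation}
For a function $f$ on the real axis and $\sigma>0$, we define
\begin{equation}
 T_\sigma[f](z)=\frac1{2\pi\ii}\int_{\omega_c}^\infty
 \frac{K_\sigma(\omega)}{K_\sigma(z)}\frac{f(\omega)}{z-\omega}\,\dd\omega,
 \qquad
 K_\sigma(\omega)=\frac{e^{-\ii\tau\omega}\sigma^{\mu\omega}}
 {\Gamma(1+\mu\omega)} .\label{eq:T}
\end{equation}
Here $\re z>\omega_c$ and $\im z\le0$, and real $z$ is approached from
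below. The kernel is a Poisson-shaped frequency window that samples the
signal at a time $\tau$ before the main echo. Nothing is needed about $V$
or $U$ beyond a choice of $\tau$ and $\mu$ satisfying Eq.~\eqref{eq:tau}.

\begin{theorem}\label{th:exact}
Let $V$ be admissible and let Eq.~\eqref{eq:tau} hold.

(i) As $\sigma\to\infty$ with $V$ and $U$ fixed, locally uniformly in
$z$,
\begin{equation}
 T_\sigma[\Ain](z)=F(z)+O\big(\sigma^{-\mu(\re z-\omega_c)}\big).
 \label{eq:exact}
\end{equation}

(ii) On the real axis, the only real-analytic solutions $X(\omega)$ of
\begin{equation}
 X^2-(|F|^2-|G|^2-1)X+|G|^2=0,\qquad G=\Ain-F,\label{eq:quad}
\end{equation}
are $p=|\Ain^0|^2-1$ and $q=|D|^2$.

(iii) The limit $P(z)=\lim_{\sigma\to\infty}T_\sigma[1+p](z)$ exists.
Its zeros are precisely the unperturbed modes with
$\re\omega_n>\omega_c$, with their multiplicities.
\end{theorem}

\begin{proof}
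The inequality
$|\Gamma(\xi+\ii y)|\ge\Gamma(\xi)/\sqrt{\cosh\pi y}$, valid for
$\xi\ge1/2$ [Eq.~(5.6.7) of Ref.~\cite{DLMF}], gives
\begin{equation}
 |K_\sigma(\omega)|\le e^{\tau\im\omega+\pi\mu|\im\omega|/2}\,
 \frac{\sigma^{\mu\re\omega}}{\Gamma(1+\mu\re\omega)} .
\end{equation}
By Eqs.~\eqref{eq:bounds} and \eqref{eq:tau}, there is an $\varepsilon>0$
such that $FK_\sigma$ for $\im\omega\le0$ and $GK_\sigma$ for
$\im\omega\ge0$ are both bounded by
\begin{equation}
 Ce^{-\varepsilon|\im\omega|}\,
 \sigma^{\mu\re\omega}/\Gamma(1+\mu\re\omega).\label{eq:decay}
\end{equation}
This decays exponentially at infinity. For $\im z<0$, we may thus rotate
the contour downward for $F$ and upward for $G$. Only the first rotation
crosses the pole at $z$, and we find
\begin{equation}
 T_\sigma[\Ain](z)=F(z)+\frac1{2\pi\ii K_\sigma(z)}\left[
 \int_{\omega_c}^{\omega_c-\ii\infty}\frac{FK_\sigma\,\dd\omega}{z-\omega}
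 +\int_{\omega_c}^{\omega_c+\ii\infty}\frac{GK_\sigma\,\dd\omega}{z-\omega}
 \right].
\end{equation}
The right-hand side is continuous up to real $z$. Both integrals are
$O(\sigma^{\mu\omega_c})$ by Eq.~\eqref{eq:decay}, while $|K_\sigma(z)|$
is proportional to $\sigma^{\mu\re z}$. This proves (i).

On the real axis, flux conservation gives $p=|\Aout^0|^2$. Therefore
$|F|^2=(1+p)(1+q)$ and $|G|^2=pq$, and Eq.~\eqref{eq:quad} reads
$(X-p)(X-q)=0$. As $p$ and $q$ are real analytic, the identity theorem
gives (ii).

The analytic continuation of $1+p$ is
$\Ain^0(\omega)\overline{\Ain^0(\bar\omega)}$, which is bounded by
$Ce^{2aY}$ for $\im\omega\le0$. The downward rotation used for $F$ shows
that $P$ equals this continuation. The second factor has no zeros for
$\im\omega\le0$, which proves (iii).
\end{proof}

The same integral also returns the destabilized spectrum. If
$\tau>2(a+b+d)+\pi\mu/2$, the contour for $G$ can be rotated downward as
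well, and $T_\sigma[\Ain]$ converges to the continuation of $\Ain$
itself. Which spectrum is obtained depends only on whether $\tau$ lies
before or after the echo.

\section{Toy model: rectangular barriers}\label{sec:box}

A rectangular barrier of height $V_0$ on $[-a,0]$ is admissible. If the
bump is a second barrier of height $V_1$, the two solutions of
Eq.~\eqref{eq:quad} are
\begin{equation}
 p=\frac{V_0^2\sin^2ka}{4\omega^2k^2},\qquad
 q=\frac{V_1^2\sin^2k'd}{4\omega^2k'^2},
\end{equation}
with $k^2=\omega^2-V_0$ and $k'^2=\omega^2-V_1$. The example of
Ref.~\cite{KMT} has $a=d\approx14$ and a gap $b\approx86$, so it
satisfies Eq.~\eqref{eq:gap}. Theorem~\ref{th:exact} then gives all of
its oscillating modes, including those that produce no peak in
$\dd\delta/\dd\omega$.

This model also shows the limits of any such inversion. The amplitude
$\Ain$ is unchanged when the whole potential is translated or reflected.
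Reflection exchanges $p$ and $q$, so some further information, such as
$V_0>V_1$, is needed to decide which root belongs to the background.

The condition \eqref{eq:gap} cannot be relaxed either. Take positive
rectangular barriers $W_1$, $W_2$, and $W_3$ on $[-a,0]$, $[b,b+w]$, and
$[2b+w,2b+w+a]$, with $W_1$ and $W_3$ of different heights. Set $V=W_1$
and $U=W_2+W_3$. Then $a+d-b=2a+w$ is as small as we like. The mirror
image has the same $a$, $b$, $d$, and $\delta$, but its background has
the height of $W_3$. The trace identity
\begin{equation}
 \int_0^\infty\omega^2\ln|\Ain|^2\,\dd\omega=\frac\pi8\int W^2\,\dd x ,
\end{equation}
valid for a square-integrable, compactly supported potential $W\ge0$
\cite{ZF}, shows that the function $p$ of the mirror image differs from
both $p$ and $q$ of the original. Thus, for admissible backgrounds in
general, the phase shift need not determine even the pair $\{p,q\}$ once
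$a+d>b$.

\section{Phase shift for Schwarzschild black holes}\label{sec:rw}

We now take $V$ to be the Regge-Wheeler potential \cite{RW},
\begin{equation}
 V_\mathrm{RW}=\left(1-\frac2r\right)
 \left[\frac{l(l+1)}{r^2}-\frac6{r^3}\right],\qquad
 r_*=r+2\ln\left(\frac r2-1\right),
\end{equation}
or the Zerilli potential \cite{Zerilli}, with $l\ge2$. Both are positive
outside the horizon. Both are rational in $r$, vanish at $r=2$, have
poles only at real $r\le0$, and approach $l(l+1)/r^2$ at infinity. In
this case the choice between the two roots is made by the data.

\begin{theorem}\label{th:schw}
Let $U$ be any real integrable bump supported in $b_*\le r_*\le b_*+d$
with $d<b_*$, such that $V+U$ has no bound state. Then the phase shift
$\delta$ determines the unperturbed graybody factor $1/(1+p)$ and every
unperturbed oscillating mode through Eq.~\eqref{eq:disp} and
Theorem~\ref{th:exact}. The function $p$ is the solution of
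Eq.~\eqref{eq:quad} that decays exponentially as $\omega\to\infty$. If
both solutions do so, one vanishes identically and $p$ is the other.
\end{theorem}

\begin{proof}
We first check admissibility. The variable $w=r/2-1$ satisfies
$w+\ln w=r_*/2-1$. The left-hand side maps
$\mathbb{C}\setminus(-\infty,0]$ conformally onto the plane slit along
the two rays $\{t\pm\ii\pi:t\le-1\}$ \cite{Corless}. Hence $r$ and $V$
are holomorphic in $r_*$ away from the rays
$\{\re r_*\le0,\ \im r_*=\pm2\pi\}$, and $r/r_*\to1$ at infinity in the
right half plane. For real $r_*<0$, the Lambert series gives
\begin{equation}
 w=\sum_{k\ge1}\frac{(-k)^{k-1}}{k!}\,e^{-k}y^k,\qquad y=e^{r_*/2}.
\end{equation}
The absolute values of its coefficients sum to unity, so $|w|<1$ and
$\re r>0$ for $|y|<1$. Thus $V$ is holomorphic in the unit disk of $y$
and vanishes at $y=0$. With $x=r_*-a/2$, conditions (V1)--(V3) hold with
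$\kappa=1/2$ for every $a>0$. Since $b=b_*-a/2$, Eq.~\eqref{eq:gap} holds
for small $a$. The cutoff $\omega_c$ is arbitrary, so every oscillating
mode is covered.

Next we show that $p$ decays exponentially. For $0<h<2\pi$, the potential
$V(x-\ii h)$ is integrable in $x$. Its scattering solutions are the
continuations of the original ones. Comparing their asymptotic forms
gives $\Aout^0=e^{-2h\omega}\Aout^{(h)}$, where the amplitude
$\Aout^{(h)}$ of the shifted potential is bounded at large $\omega$.
Hence $p=O(e^{-4h\omega})$.

Finally, we show that $q$ does not decay exponentially unless it
vanishes. Let $u_+^U$ be the outgoing solution for $V+U$. The definition
of $D$ gives $2\ii\omega D=\Wr(u_+,u_+^U)|_{x=b}$. Both factors are
ordinary Jost solutions. Thus $D$ is holomorphic and bounded on
$\{\im\omega>0,\ |\omega|>1\}$, is continuous up to the boundary, and
satisfies $|D(-\omega)|=|D(\omega)|$ for real $\omega$. The map
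$\omega+1/\omega$ sends this region onto the upper half plane. A bounded
holomorphic function there either vanishes identically or has boundary
values $f$ with $\int\ln|f(t)|\,(1+t^2)^{-1}\dd t>-\infty$
\cite{Garnett}. Exponential decay violates this inequality, so it forces
$D\equiv0$.
\end{proof}

The errors of $0.6\%$ and $20\%$ found in Ref.~\cite{KMT}, and the
absence of overtones there, are therefore properties of the peak
estimate. The phase shift itself loses none of this information, even
when the bump is strong.

\section{Stability of the extracted frequencies}\label{sec:noise}

The limit in Eq.~\eqref{eq:exact} requires exact data, because the window
amplifies errors as $\sigma$ grows. We now construct a stable estimator
and determine the best possible error exponent. We write
\begin{equation}
 \theta_n=|\arg\omega_n|,\qquad
 \gamma_n=1-\frac{2\theta_n}{\pi}
 =\frac2\pi\arctan\frac{\re\omega_n}{|\im\omega_n|}.
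\end{equation}

\subsection{Error bound}\label{sec:upper}

Suppose that we know a function $\tilde\delta$ with
\begin{equation}
 \|\tilde\delta-\delta\|_{L^2(\omega_c/2,\infty)}\le\nu\le1 .
 \label{eq:noise}
\end{equation}
No data are used below $\omega_c/2$, so the strongly modulated
low-frequency range may be discarded. We fix $s>0$, put
$\omega_*=\omega_c+\ii s$, and compute
\begin{equation}
 E(\omega)=\exp\left[-\frac2\pi\int_{\omega_c/2}^\infty
 \frac{\omega'\tilde\delta(\omega')}{\omega'^2-\omega^2}\,\dd\omega'\right]
\end{equation}
on the ray $R=\omega_*+[0,\infty)$. For an angle $0<\theta\le\pi/2$, let
$S$ be the closed sector between $R$ and the ray
$R_\theta=\omega_*+e^{-\ii\theta}[0,\infty)$. For $z$ inside $S$ and
$0<\eta<1$, the estimator is
\begin{equation}
 \hat\Phi(z)=\frac1{2\pi\ii}\int_R\frac{Q(\omega)}{Q(z)}
 \frac{E(\omega)}{z-\omega}\,\dd\omega,\qquad
 Q(\omega)=\frac{(\omega-\omega_*)^{-\ii\lambda}e^{-\ii\tau\omega}}{\omega},
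 \qquad \lambda=\frac{\ln(1/\eta)}{\theta}.\label{eq:est}
\end{equation}
In this section we take $\theta=\pi/2$ and $\tau=2(a+d)$.

\begin{theorem}\label{th:upper}
Let $V$ be admissible, and let $\omega_n$ be a simple zero of $\Ain^0$
with $\re\omega_n>\omega_c$. Assume that $|B|\ge B_\mathrm{min}>0$ on a
fixed disk around $\omega_n$, and let
$0<\gamma<1-|\arg(\omega_n-\omega_*)|/\theta$. If
$\eta\ge\nu+e^{-2bs}$ is sufficiently small, then $\hat\Phi$ has exactly
one zero $\hat\omega_n$ in a fixed neighborhood of $\omega_n$, and
\begin{equation}
 |\hat\omega_n-\omega_n|\le C\eta^\gamma .\label{eq:upper}
\end{equation}
The constant, the neighborhood, and the threshold for $\eta$ are
independent of $b$ and $\nu$. They depend on $U$ only through $d$,
$B_\mathrm{min}$, and a bound for $\|U\|_1$.
\end{theorem}

The hypothesis on $B$ holds for all $b$ if $\|U\|_1$ is small, by
Eq.~\eqref{eq:bounds}. For a strong bump of fixed shape,
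Eqs.~\eqref{eq:m} and \eqref{eq:system} show that $B$ tends to the
amplitude $\Ain$ of the isolated bump as $b\to\infty$. The hypothesis
then holds at large $b$ unless $\omega_n$ is also a mode of the isolated
bump.

\begin{proof}
The omitted frequencies contribute
\begin{equation}
 H(\omega)=\frac2\pi\int_0^{\omega_c/2}
 \frac{\omega'\delta(\omega')}{\omega'^2-\omega^2}\,\dd\omega' .
\end{equation}
For $\re\omega\ge\omega_c$, this function is holomorphic and $|H|\le C$,
by the bound quoted after Eq.~\eqref{eq:disp}. On $R$, the
Cauchy-Schwarz inequality gives $E=e^H\Ain e^{\zeta}$ with
$|\zeta|\le2\nu/\sqrt{\pi s}$. We put $\Phi=e^HF$. Since
$|G|\le Ce^{-2bs}$ on $R$, Proposition~\ref{pr:split} yields
\begin{equation}
 |\Phi|\le Ce^{\tau Y}\ \text{in }S,\qquad
 |E-\Phi|\le C\eta\ \text{on }R .\label{eq:two}
\end{equation}

We have
$|(\omega-\omega_*)^{-\ii\lambda}|=\eta^{|\arg(\omega-\omega_*)|/\theta}$
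in $S$. Consequently $|\Phi Q|\le C/|\omega|$ in $S$ and
$|\Phi Q|\le C\eta/|\omega|$ on $R_\theta$. Cauchy's formula for $\Phi Q$
in $S$ gives
\begin{equation}
 Q(z)[\hat\Phi(z)-\Phi(z)]=\frac1{2\pi\ii}\left[
 \int_R\frac{(E-\Phi)Q}{z-\omega}\,\dd\omega
 +\int_{R_\theta}\frac{\Phi Q}{z-\omega}\,\dd\omega\right].
\end{equation}
Both integrals are $O(\eta)$. Thus, uniformly on compact subsets of the
interior of $S$,
\begin{equation}
 |\hat\Phi(z)-\Phi(z)|\le C\eta^{1-|\arg(z-\omega_*)|/\theta}.
\end{equation}
On a small fixed disk around $\omega_n$, the exponent exceeds $\gamma$
and $|\Phi(z)|=|e^H\Ain^0B|\ge|z-\omega_n|/C$. Rouch\'e's theorem gives
exactly one zero of $\hat\Phi$ in this disk. Evaluating both inequalities
at that zero gives Eq.~\eqref{eq:upper}.
\end{proof}

There are two useful regimes. If $b\ge(2s)^{-1}\ln(1/\nu)$, the error is
$O(\nu^\gamma)$, and small $\omega_c$ and $s$ bring $\gamma$ arbitrarily
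close to $\gamma_n$. Table~\ref{tab} lists these exponents. If $\nu=0$,
we may instead take $s$ large. Because
$2s[1-2|\arg(\omega_n-\omega_*)|/\pi]\to4(\re\omega_n-\omega_c)/\pi$, a
suitable choice of $s$ and $\omega_c$ gives
\begin{equation}
 |\hat\omega_n-\omega_n|=O(e^{-kb})
 \qquad\text{for any }k<\frac4\pi\re\omega_n .
\end{equation}
Moving the bump outward therefore improves the estimate exponentially,
while it displaces the actual poles exponentially.

\begin{table}[h]
\caption{Exponents $\gamma_n$ for $l=2$, evaluated from the frequencies
of Ref.~\cite{Leaver}.}\label{tab}
\begin{tabular}{ccc}
\hline
$n$ & $M\omega_n$ & $\gamma_n$\\
\hline
0 & $0.3737-0.0890\ii$ & 0.85\\
1 & $0.3467-0.2739\ii$ & 0.57\\
2 & $0.3011-0.4783\ii$ & 0.36\\
3 & $0.2515-0.7051\ii$ & 0.22\\
\hline
\end{tabular}
\end{table}

\subsection{Can the exponent be improved?}

We show that it cannot, even in the absence of a bump. To this end, we
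construct admissible backgrounds close to the Schwarzschild one whose
modes move much farther than their phase shifts.

\begin{theorem}\label{th:lower}
Let $V$ be a potential of Sec.~\ref{sec:rw}, and let $\omega_n$ be one of
its modes with $\re\omega_n>0$. For any $\gamma>\gamma_n$ and $t_0>0$,
there are numbers $\nu_j\to0$ and nonnegative admissible potentials
$V_j$, with constants $a$, $\kappa$, and $C_0+4t_0$, such that their
phase shifts satisfy
$\|\delta_j-\delta^0\|_{L^2(\omega_c/2,\infty)}\le\nu_j$ and every mode
of $V_j$ lies at a distance of at least $\nu_j^\gamma$ from $\omega_n$.
\end{theorem}

The data $\tilde\delta=\delta^0$ are compatible with both $V$ and $V_j$
at noise level $\nu_j$. Any estimator of this mode therefore has an error
of at least $\nu_j^\gamma/2$ for one of the two.

\begin{proof}
For large $\lambda$, we add to $V$ the deformation
\begin{equation}
 \Delta V(x)=t\,\frac{x^{\ii\lambda}+x^{-\ii\lambda}}{(1+x)^2}\quad(x>0),
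 \qquad t=t_0e^{-\pi\lambda/2},
\end{equation}
with $\Delta V=0$ for $x<0$. For $\re x>0$, we have
$|\Delta V|\le4te^{\lambda|\arg x|}(1+|x|)^{-2}$, so $V+\Delta V$ is
admissible with the stated constants. It is nonnegative for large
$\lambda$, because $(1+x)^2V$ has a positive lower bound on $x\ge0$. A
tilde will denote the quantities for $V+\Delta V$.

On the real axis $\|\Delta V\|_1\le2t$. The Volterra equation for
$\phi_\mathrm{in}$ then gives $|\tilde{A}_\mathrm{in}-\Ain^0|\le Ct/\omega$
for $\omega\ge\omega_c/2$. Since $|\Ain^0|\ge1$, the phase shift also
changes by $O(t/\omega)$. Its change in $L^2(\omega_c/2,\infty)$ is thus
at most $\nu=C_1t$, with $C_1$ independent of $\lambda$.

We next evaluate $\tilde{A}_\mathrm{in}$ at $\omega=\omega_n$. There
$\phi_\mathrm{in}=\Aout^0u_+$ for $x\ge0$, with $\Aout^0\ne0$. Choose
$\theta\in(\theta_n,\pi/2)$. Both $u_+$ and $\tilde u_+$ decay
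exponentially on the ray $\arg x=\theta$. Integrating
$\Wr(u_+,\tilde u_+)'=\Delta V\,u_+\tilde u_+$ along this ray gives
\begin{equation}
 \tilde{A}_\mathrm{in}(\omega_n)=-\frac{\Aout^0}{2\ii\omega_n}
 \int_0^{\infty e^{\ii\theta}}\Delta V\,u_+\tilde u_+\,\dd x .
\end{equation}
Equation~\eqref{eq:volterra} for $m_+$ also holds along this ray, where
its kernel is bounded. As
$\int|\Delta V||\dd x|\le Cte^{\lambda\theta}$ on the ray, we obtain
$|\tilde m_+-m_+|\le Cte^{\lambda\theta}$. Hence
\begin{equation}
 \tilde{A}_\mathrm{in}(\omega_n)=-\frac{\Aout^0}{2\ii\omega_n}
 \left\{t[I(\lambda)+I(-\lambda)]+O(t^2e^{2\lambda\theta})\right\},
 \label{eq:first}
\end{equation}
where
\begin{equation}
 I(\lambda)=\int_0^{\infty e^{\ii\theta}}x^{-\ii\lambda}f(x)\frac{\dd x}x,
 \qquad f(x)=\frac{x\,u_+(x)^2}{(1+x)^2}.
\end{equation}
The integral is independent of $\theta\in(\theta_n,\pi/2)$. For each such
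$\theta$ it obeys $|I(\lambda)|\le C_\theta e^{\lambda\theta}$ for all
real $\lambda$. In particular, $I(-\lambda)$ is bounded for $\lambda>0$.

We claim that $e^{-\lambda\theta'}|I(\lambda)|$ is unbounded as
$\lambda\to+\infty$ for every $\theta'\in(0,\theta_n)$. Suppose that it
is bounded. Then
\begin{equation}
 J(x)=\frac1{2\pi}\int_{-\infty}^\infty I(\lambda)x^{\ii\lambda}\,\dd\lambda
\end{equation}
converges for $\theta'<\arg x<\pi/2$, is holomorphic there, and is
bounded on each ray. Mellin inversion gives $J=f$ for
$\theta_n<\arg x<\pi/2$, and hence on the whole sector. However,
Eq.~\eqref{eq:m} gives $f\sim e^{2\ii\omega_nx}/x$, which grows
exponentially for $\theta'<\arg x<\theta_n$. This contradiction proves
the claim.

Now choose $\theta'<\theta_n<\theta$ so close to $\theta_n$ that
$2\theta-\theta'<\pi/2$ and $1-2\theta'/\pi<\gamma$. Take
$\lambda_j\to\infty$ with $|I(\lambda_j)|\ge e^{\lambda_j\theta'}$, and
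let $V_j$ and $\nu_j$ be the corresponding potentials and noise levels.
The term $tI(\lambda_j)$ dominates Eq.~\eqref{eq:first}, so that
\begin{equation}
 |\tilde{A}_\mathrm{in}(\omega_n)|\ge te^{\lambda_j\theta'}/C
 \ge\nu_j^{1-2\theta'/\pi}/C' .
\end{equation}
By Proposition~\ref{pr:split} and Cauchy's estimate,
$\dd\tilde{A}_\mathrm{in}/\dd\omega$ is bounded on a fixed disk around
$\omega_n$, uniformly in $j$. Every zero is therefore at a distance of at
least a constant times $\nu_j^{1-2\theta'/\pi}$ from $\omega_n$. This
exceeds $\nu_j^\gamma$ for large $j$.
\end{proof}

The same Volterra estimate gives
$\tilde{A}_\mathrm{in}-\Ain^0=O(te^{\lambda\theta})\to0$ uniformly near
$\omega_n$. If $\omega_n$ is simple, Theorem~\ref{th:upper} thus holds
for all $V_j$ with large $j$ with common constants. The upper and lower
bounds apply to the same family, and $\gamma_n$ is the critical exponent.

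\section{Summary and discussion}\label{sec:summary}

We showed that the phase shift of a perturbed Schwarzschild potential
determines the unperturbed graybody factor and all oscillating
quasinormal modes exactly. This holds for every compactly supported bump
that is narrower than its distance and creates no bound state. The tail
of the background is handled by its analyticity in the radial coordinate.
The echo part then decays in the upper half of the frequency plane faster
than the direct part grows in the lower half, and a single contour
rotation separates them.

For imperfect data and a sufficiently distant bump, a simple mode is
recovered with any exponent below
$\gamma_n=(2/\pi)\arctan(\re\omega_n/|\im\omega_n|)$. No larger exponent
than $\gamma_n$ is possible. This quantifies the increasing difficulty of
extracting higher overtones. The lower bound concerns the class of
admissible backgrounds, which is appropriate when the geometry is being
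tested. It does not restrict a fit that assumes the Schwarzschild form
and varies only the mass.

The results have several limits. Exact recovery is proved for compactly
supported bumps, whereas for the P\"oschl-Teller bump we prove an error
that is exponentially small in the distance. Purely imaginary modes are
not treated. We have not evaluated the constants or tested the formulas
numerically. The phase shift is also not itself a detector waveform,
which depends on the source. Finally, the extension to Kerr black holes
remains open, because the angular eigenvalues have branch points in the
half plane where we move the contours.

\appendix

\section{Error bound for the P\"oschl-Teller bump}\label{app:PT}

We extend Theorem~\ref{th:upper} to the bump used in
Refs.~\cite{Cheung,KMT},
\begin{equation}
 U(x)=\frac{\epsilon}{4\cosh^2[(x-b)/2]},\qquad0<\epsilon\le1,
\end{equation}
for $V\ge0$. Fix $\theta<\pi/2$ and $0<s<1/2$, and use
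Eq.~\eqref{eq:est} with $\tau=2a$ and $\eta\ge\nu+e^{-bs}$. We show that
the conclusion of Theorem~\ref{th:upper} then holds for all $\epsilon$
below a threshold independent of $b$. Since $\theta$ may be arbitrarily
close to $\pi/2$, the limiting exponent is again $\gamma_n$. It suffices
to construct a function $B$ close to unity for which $\Phi=e^H\Ain^0B$
satisfies Eq.~\eqref{eq:two}.

In the double sector $|\im x|\le|\re x-b|\tan\theta$, the bump is
holomorphic and $|U|\le C\epsilon e^{-|\re x-b|}$. Consider the half line
$L$ that starts at $x_0=b/2-\ii(b/2)\tan\theta$ and passes through $x=b$
in the direction $e^{\ii\theta}$. We solve Eq.~\eqref{eq:system} along
$L$ with $(\alpha,\chi)=(1,0)$ at $x_0$, and define $B$ as the limit of
$\alpha$ at infinity. For $\omega\in S$ we have
$\im(\omega e^{\ii\theta})\ge0$, and $\int_L|U||\dd x|\le C\epsilon$. By
Eq.~\eqref{eq:growth}, $B$ is continuous in $S$ and holomorphic inside,
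with $|B-1|\le C\epsilon$. This gives the first bound in
Eq.~\eqref{eq:two} and, for small $\epsilon$, the lower bound on $|B|$.

Now let $\omega\in R$. Then $\im(\omega\dot x)\ge0$ on every path that
moves right or up. We replace $L$ by a path that goes up from $x_0$ to
$b/2$, right along the real axis to a large $X$, and up again to $L$. The
last segment changes $\alpha$ by $O(Xe^{-(X-b)})$, which vanishes as
$X\to\infty$. On the first segment $\int|U||\dd x|\le Cbe^{-b/2}$. Hence
$B$ is the value of $\alpha(+\infty)$ on the real axis for initial data
\begin{equation}
 (\alpha,\chi)|_{x=b/2}=(1,0)+O(be^{-b/2}).
\end{equation}

For the actual ``in'' solution, the part of the bump in $x<b/2$ has
$L^1$ norm $O(e^{-b/2})$. The Volterra equation from $x=-\infty$, whose
kernel is bounded for $\omega\in R$, gives
\begin{equation}
 (\alpha,\chi)|_{x=b/2}=(\Ain^0,\,e^{\ii\omega b}\Aout^0)+O(e^{-b/2}),
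\end{equation}
and $\alpha(+\infty)=\Ain$. Propagation from $b/2$ to $+\infty$ is
bounded by Eq.~\eqref{eq:growth}. Comparing the two solutions, we obtain
\begin{equation}
 |\Ain-\Ain^0B|\le C(e^{-bs}+be^{-b/2})\le C'e^{-bs}
 \qquad(\omega\in R).
\end{equation}
This gives the second bound in Eq.~\eqref{eq:two}. The rest of the proof
in Sec.~\ref{sec:upper} applies unchanged.

\end{document}
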